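# A short proof of the Gupta–Indyk–Price–Rachlin theorem on compressive sensing with local geometric features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Indyk, Price and Rachlin showed that $O(k\log_k N)$ sparse binary measurements suffice to locate half of $k$ distinguishable objects in a noisy $N$-pixel image. Their proof develops a theory of "independent codes" and invokes an approximation algorithm for $k$-center clustering with outliers. We give a short, self-contained proof that uses neither. The decoder takes the $k$ heaviest buckets of one hash table, finds the nearest bucket to each in every table, and solves one linear system for each of the $k$. The analysis is a counting argument followed by one application of Markov's inequality. The decoder is also faster and does not need to know the distinguishability threshold.

## 1. The theorem

### The model

We use the model of [1, §1.4], writing $W$ for the parameter called $w'$ there.

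An image has $N=n^2$ pixels, and $w\le W$ are integer constants. An *object* is a real $w\times w$ array. The image $x$ is the sum of $k$ objects, placed in $w\times w$ boxes with corners $t_1,\dots,t_k$. We measure $x+\mu$, where $\mu$ is noise.

The measurement scheme chooses one of the $W^2$ translates of the grid of $W\times W$ squares. The squares that meet the image are the *cells*. We write $x_c$ for the restriction of $x$ to a cell $c$, padded with zeros at the border of the image. A fixed linear *feature map* $F$ takes $W\times W$ arrays to a normed space. For some $T>0$, the assumptions are as follows.

- **Separation.** $\|t_a-t_b\|_\infty\ge W$ for $a\ne b$.
- **Distinguishability.** If $u$ is a $W\times W$ array consisting of one of the objects, in any position, then $\|F(u)\|>T$. If $u'$ is such an array for another of the objects, then $\|F(u)-F(u')\|>T$.
- **Noise.** $\sum_c\|F(\mu_c)\|<\gamma kT$, where the sum is over the cells of the chosen grid.

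As in [1], $\alpha=w/W$ and $\gamma$ are small constants. We need only
$$\varepsilon:=\tfrac1{48}-4\alpha-6\gamma>0, \tag{1}$$
which holds, for example, when $\alpha,\gamma\le 1/500$. Section 4 checks that (1) covers every choice of constants allowed by the proof in [1]. Arithmetic on reals and on $O(\log N)$-bit integers has unit cost, as does evaluating $F$ or the norm.

**Theorem.** *Fix any constant $C>0$, and let $k\ge\max(2,\,C\log N)$. There are a distribution over binary $m\times N$ matrices $A$, each with an associated grid, and a recovery algorithm with the following properties.*

1. *$m=O(k\log_k N)$, and every column of $A$ has $O(\log_k N)$ ones.*
2. *For $x$ and $\mu$ as above, the algorithm, given $A(x+\mu)$, outputs a set $D$ of $k$ cells. With probability at least $3/4$, at least $k/2$ cells of $D$ fully contain an object.*
3. *The algorithm runs in time $O(k^2\log_k N+k\log_k^3N)$.*

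### Previous work

This is the main theorem of Gupta, Indyk, Price and Rachlin [1, Theorem 10], who proved it with the larger running time $O(k^3\log_k^3 n)$; see also the thesis [2]. I know of no other proof.

Their proof first constructs hash functions by composing an affine map over a large prime field with a nearly uniform error-correcting code. It then thresholds the buckets of all the hash tables and clusters the survivors, using the 3-approximation algorithm for $k$-center with outliers of Charikar, Khuller, Mount and Narasimhan [3]. Finally it tracks outliers, errors and erasures through the clustering and calls a decoder for the code. This takes five definitions and nine claims and lemmas, or eight if only one of their two codes is kept. The clustering and decoding algorithms are imported without proof.

### What is new

**Clustering is unnecessary.** The $k$ heaviest buckets of a single table already approximate the features of most objects. We call these buckets anchors and process each separately by nearest-neighbor search. A corrupted anchor wastes only its own place in the output. A corrupted bucket can draw at most one sound anchor away from a sound match. Corruption therefore never has to be detected. This removes the clustering theorem, the thresholding, and the accounting of outliers and erasures.

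**The hashing theory is unnecessary.** We multiply the digits of a cell's index by random nonzero scalars and use them as the coefficients of a polynomial. The only probabilistic property needed of this map has a three-line proof.

We keep from [1] the randomly shifted grid, the use of Reed–Solomon symbols as bucket addresses, and the idea of linking buckets by their features. The experiments in [1, §3.3] match the buckets of two tables greedily, without a recovery guarantee. Our collision bound is the standard argument for inner-product universal hashing (cf. [4]). Lemma 1 is the Berlekamp–Welch decoder [5], in the form given in [6]. We include its proof, so the only outside result used beyond elementary algebra and probability is Bertrand's postulate.

## 2. The scheme

### Measurements

Let $r=\lceil\log_kN\rceil$, and let $q$ be the least prime greater than $4k/\varepsilon+5r$. Since $k\ge C\log N$, we have $r=O(k)$, so $q=O(k)$ by Bertrand's postulate.

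Choose the grid uniformly at random. There are at most $N\le q^r$ cells. Number them from $0$, and let $c_0,\dots,c_{r-1}\in\mathbb F_q$ be the base-$q$ digits of the number of cell $c$. Choose $a_0,\dots,a_{r-1}$ uniformly from $\mathbb F_q\setminus\{0\}$, independently of each other and of the grid, and put
$$p_c(X)=\sum_{\ell=0}^{r-1}a_\ell c_\ell X^\ell .$$

There are $5r$ *tables*, indexed by $i=1,\dots,5r$. These indices are distinct nonzero elements of $\mathbb F_q$. Each table has $q$ *buckets*, indexed by $j\in\mathbb F_q$. In table $i$, cell $c$ goes to bucket $p_c(i)$. The measurements are the entries of the $W\times W$ arrays
$$z_{ij}=\sum_{c\,:\,p_c(i)=j}(x+\mu)_c .$$
This defines a binary matrix with $5rqW^2=O(k\log_kN)$ rows and exactly $5r$ ones in each column, which proves part 1.

### Recovery

Call $F(z_{ij})$ the *value* of bucket $j$ in table $i$. The *anchors* are the $k$ buckets of table 1 whose values have the largest norms. All ties are broken arbitrarily. For each anchor, do the following.

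1. In each table $i$, choose the bucket $j_i$ whose value is nearest to the anchor's value.
2. If some cell $c$ has $p_c(i)=j_i$ for at least $3r$ of the $5r$ indices $i$, put $c$ in $D$.

Finally, add arbitrary cells until $|D|=k$. There are enough cells, because $t_1,\dots,t_k$ lie in different ones.

To carry out step 2, find the polynomial by the next lemma, and divide its coefficients by $a_0,\dots,a_{r-1}$ to read off the digits of $c$.

**Lemma 1 (Berlekamp–Welch).** *Given $j_1,\dots,j_{5r}\in\mathbb F_q$, at most one polynomial $p$ of degree less than $r$ has $p(i)=j_i$ for at least $3r$ indices $i$. One can find it, or report that there is none, in $O(r^3)$ field operations.*

*Proof.* Look for polynomials $E,Q$, not both zero, with $\deg E\le2r$, $\deg Q<3r$, and $Q(i)=j_iE(i)$ for all $i$. These are $5r$ homogeneous linear equations in $5r+1$ unknowns, so Gaussian elimination finds such a pair. If $p$ is as stated, then $Q-pE$ has degree less than $3r$ and at least $3r$ roots. Hence $Q=pE$, so $E\neq0$ and $p=Q/E$. It remains only to compute this one candidate and test it. ∎

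Computing the values, selecting the anchors and tabulating inverses in $\mathbb F_q$ take time $O(qr+q^2)$. For each anchor, step 1 takes time $O(qr)$ and step 2 takes time $O(r^3)$. Removing duplicates and padding $D$ take time $O(k^2)$. The total is $O(k^2r+kr^3)$, which proves part 3.

## 3. Proof of the recovery guarantee

Call a cell *whole* if it contains the box of an object, *partial* if it meets a box without containing it, and *empty* if it meets no box.

A whole cell meets no second box, since otherwise the two corners would differ by at most $(W-w)+(w-1)<W$ in each coordinate. For a whole cell $c$, put $v_c=F(x_c)$. By distinguishability,
$$\text{the points }0\text{ and }v_c\ (c\text{ whole})\text{ are pairwise more than }T\text{ apart.} \tag{2}$$

Call a bucket *noisy* if the sum of $\|F(\mu_c)\|$ over its cells exceeds $T/6$. Call it *bad* if it is noisy, holds a partial cell, or holds at least two whole cells. Otherwise call it *good*. Since $F$ is linear,
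$$\begin{gathered}\text{the value of a good bucket is within }T/6\text{ of }v_c\text{ if it holds a whole cell }c,\\ \text{and within }T/6\text{ of }0\text{ if it holds no whole cell.}\end{gathered}\tag{3}$$

**Lemma 2 (few buckets are bad).** *There are random variables $d_i\ge0$ with $\mathbb E\,d_i\le k/48$ such that, in table $i$, at most $d_i$ buckets are bad and at least $k-d_i$ whole cells lie in good buckets.*

*Proof.* There are three sources of damage.

*Cuts.* Let $g$ count the pairs consisting of a box and a grid line that cuts it. A box is cut by at most one line in each direction, each with probability $(w-1)/W$. So $\mathbb E\,g\le2\alpha k$. A box cut once meets two cells and a box cut twice meets four, so there are at most $2g$ partial cells.

*Collisions.* Fix the grid and two cells $c\ne c'$, and pick $\ell$ with $c_\ell\ne c'_\ell$. The equation $p_c(i)=p_{c'}(i)$ is linear in $a_\ell$, with nonzero coefficient $(c_\ell-c'_\ell)i^\ell$. Whatever the other multipliers are, it therefore holds with probability at most $1/(q-1)$. Let $b_i$ count the whole cells that share their bucket in table $i$ with another nonempty cell. There are at most $k$ whole cells and $4k$ nonempty cells, so $\mathbb E\,b_i\le4k^2/(q-1)\le\varepsilon k$.

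*Noise.* The buckets of a table partition the cells, so at most $6\gamma k$ of them are noisy.

Put $d_i=2g+b_i+6\gamma k$. Then $\mathbb E\,d_i\le k/48$ by (1). Every bad bucket holds a partial cell, holds a cell counted by $b_i$, or is noisy. So at most $d_i$ buckets are bad.

There are at least $k-g$ whole cells, and all but $b_i$ of them are the only nonempty cell in their bucket. At most $6\gamma k$ of these buckets are noisy, and the rest are good. ∎

Let $K$ be the set of whole cells whose bucket in table 1 is both good and an anchor.

**Lemma 3 (most objects have an anchor).** $|K|\ge k-d_1$.

*Proof.* By (2) and (3), the value of a good bucket has norm greater than $5T/6$ if the bucket holds a whole cell, and at most $T/6$ otherwise. So if some good anchor holds no whole cell, then every good bucket of table 1 that holds a whole cell is an anchor. There are at least $k-d_1$ such buckets. Otherwise every good anchor holds a whole cell, and at least $k-d_1$ of the $k$ anchors are good. ∎

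Say that $c\in K$ *errs* in table $i$ if step 1, run on the anchor holding $c$, chooses $j_i\ne p_c(i)$.

**Lemma 4 (most matches are right).** *At most $2d_i$ cells of $K$ err in table $i$.*

*Proof.* There are at most $k$ whole cells, so by Lemma 2 at most $d_i$ of them lie in bad buckets of table $i$.

Suppose that $c\in K$ errs although its bucket in table $i$ is good. Let $u$ be the value of its anchor, and let $y$ be the value of the wrongly chosen bucket $B$. By (3), both $u$ and the value of the correct bucket are within $T/6$ of $v_c$. Since $B$ was nearest to $u$, we get $\|y-u\|\le T/3$, and so
$$\|y-v_c\|\le T/2 .$$
By (2), $y$ is then more than $T/2$ away from $0$ and from every other $v_{c'}$. Thus $B$ determines $c$. Also, $B$ does not hold $c$, so (3) shows that $B$ is bad. There are at most $d_i$ bad buckets, and hence at most $d_i$ such cells $c$. ∎

**Proof of part 2.** A cell of $K$ that errs in at most $2r$ tables is put in $D$ by step 2. By Lemma 4, at most $\frac1{2r}\sum_i2d_i$ cells of $K$ err more often. Together with Lemma 3, this shows that $D$ contains at least $k-L$ whole cells, where
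$$L=d_1+\frac1r\sum_{i=1}^{5r}d_i .$$
By Lemma 2, $\mathbb E\,L\le6k/48=k/8$. Markov's inequality gives $\Pr[L>k/2]\le1/4$. This completes the proof of the theorem. ∎

## 4. Remarks on the hypotheses

**The constants.** The statement in [1] leaves $\alpha$ and $\gamma$ unspecified. Its proof uses a code of length $s$ and distance $4(3\delta+\beta)s$, where $\beta>24\gamma$ and $\delta=\beta+16\alpha+2\gamma$. A code's distance cannot exceed its length, so that proof requires $192\alpha+408\gamma<1$. Condition (1) is the weaker requirement $192\alpha+288\gamma<1$.

**The threshold.** The algorithm of [1] is given $T$. Here $T$ appears only in the analysis.

**The noise.** The variable $L$ does not depend on $\mu$. On the event $L\le k/2$, recovery succeeds for every $\mu$ that obeys the noise bound for the chosen grid. So it does not matter whether the noise is fixed before or after the grid and the matrix are drawn.
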